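\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pa}{\mathcal{P}_\alpha}

\title{On the number of primitive $\alpha$-abundant numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer $n$ is primitive $\alpha$-abundant if $\sigma(n)/n\geq\alpha$ and no proper divisor of $n$ has this property. We solve Erd\H{o}s's problem of counting these numbers for almost every $\alpha>1$. Their count up to $x$ is $x\exp\left(-(\sqrt2+o(1))\sqrt{\log x\log\log x}\right)$, and we determine it to within a power of $\log x$. The lower bound holds for every $\alpha$, and at $\alpha=2$ it sharpens Avidon's lower bound for primitive abundant numbers. We also show that the thresholds at which $\sqrt2$ must be replaced by a given smaller constant $c$ form a set of Hausdorff dimension $c^2/2$. The matching upper bound at $\alpha=2$ remains open.
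\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma(n)$ be the sum of the divisors of $n$, and fix a real threshold $\alpha>1$. We call $n$ \textit{$\alpha$-abundant} if $\sigma(n)\geq\alpha n$. Since $\sigma(n)/n=\sum_{d\mid n}1/d$, this property passes from an integer to all of its multiples. The $\alpha$-abundant numbers are therefore determined by the \textit{primitive} ones, those with no $\alpha$-abundant proper divisor. For example, the primitive $2$-abundant numbers begin
\[6,\ 20,\ 28,\ 70,\ 88,\ 104,\ \ldots\]
and are known simply as the primitive abundant numbers. In this paper we ask how many primitive $\alpha$-abundant numbers there are up to $x$, and how the answer depends on $\alpha$.

\subsection{Notation}
We write $\Pa(x)$ for the number of primitive $\alpha$-abundant numbers up to $x$. It is convenient to work additively, so we set
\[f(n)\coloneqq\log\frac{\sigma(n)}n,\qquad \beta\coloneqq\log\alpha,\qquad L=L(x)\coloneqq\sqrt{\log x\log\log x}.\]
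The letters $p$ and $q$ are reserved for primes, and $P^+(n)$ is the largest prime dividing $n$. The number of $y$-smooth integers up to $x$ (those with no prime factor above $y$) is $\psi(x,y)$. Dickman's function is $\rho$, with the convention that $\rho(t)=1$ for all $t\leq1$. ``Almost every'' refers to Lebesgue measure unless another measure is named, and ``dimension'' means Hausdorff dimension.

\subsection{Background}
Erd\H{o}s \cite{erdos34} used the sparseness of the primitive abundant numbers in 1934 to prove that the abundant numbers have a density. A year later \cite{erdos35} he found the right shape for their counting function, showing that
\begin{equation}\label{eq:shape}
x e^{-c_1L}\leq\mathcal P_2(x)\leq xe^{-c_2L}
\end{equation}
for large $x$, with $(c_1,c_2)=(8,1/25)$. Ivi\'c \cite{ivic85} narrowed the gap to $(\sqrt6+\epsilon,1/\sqrt{12}-\epsilon)$. The best constants known, $(\sqrt2+\epsilon,1-\epsilon)$, were found by Avidon \cite{avidon} in 1996.

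Erd\H{o}s \cite{erdos59} also took up the problem for general thresholds. He proved that $\Pa(x)=o(x/\log x)$ for every $\alpha$, and noted that an upper bound of the shape \eqref{eq:shape} persists when $\alpha$ is not too well approximated by rationals. As far as we are aware, the correct constant has not been determined for typical $\alpha$, nor has the dependence of this constant on $\alpha$ been studied.

\subsubsection{The reciprocal of the largest prime factor}
Our answer is expressed through the sum
\[S(x)\coloneqq\sum_{2\leq n\leq x}\frac1{P^+(n)}.\]
Ivi\'c \cite{ivic81} showed that
\begin{equation}\label{eq:Sivic}
S(x)=x\exp\left(-(\sqrt2+o(1))L\right).
\end{equation}
Erd\H{o}s, Ivi\'c and Pomerance \cite{EIP} later obtained the asymptotic formula
\begin{equation}\label{eq:SEIP}
S(x)\sim x\int_2^x\rho\left(\frac{\log x}{\log t}\right)\frac{dt}{t^2}.
\end{equation}

\section{Results}

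\begin{theorem}\label{thm:ae}
For almost every $\alpha>1$ we have $\Pa(x)=S(x)(\log x)^{O(1)}$ as $x\to\infty$. In particular, for these $\alpha$,
\[\Pa(x)=x\exp\left(-(\sqrt2+o(1))\sqrt{\log x\log\log x}\right).\]
\end{theorem}

The upper bound comes from a short averaging argument. Most of the work lies in the lower bound, which has no exceptional set.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for every $\alpha>1$ and all $x$ sufficiently large in terms of $\alpha$,
\[\Pa(x)\geq\frac{S(x)}{(\log x)^C}.\]
\end{theorem}

By \eqref{eq:Sivic}, Avidon's lower bound says that $\mathcal P_2(x)\geq S(x)e^{-o(L)}$. Theorem \ref{thm:lower} extends this to all thresholds and reduces the loss to a power of $\log x$.

The upper bound does have exceptions. To measure them we define
\[c(\alpha)\coloneqq\liminf_{x\to\infty}\frac{\log(x/\Pa(x))}{L(x)},\]
which is the largest constant for which $\Pa(x)\leq xe^{-(c(\alpha)+o(1))L}$. The theorems above show that $0\leq c(\alpha)\leq\sqrt2$ for every $\alpha$, and that $c(\alpha)=\sqrt2$ almost everywhere. Every intermediate value also occurs.

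\begin{theorem}\label{thm:dim}
Let $0<c\leq\sqrt2$. In every open subinterval of $(1,\infty)$, the set of $\alpha$ with $c(\alpha)=c$ has dimension $c^2/2$.
\end{theorem}

We have not been able to decide whether $\alpha=2$ is exceptional, so the range $1\leq c(2)\leq\sqrt2$ is unchanged. Our method does show what an improvement would entail.

\begin{corollary}\label{cor:two}
Fix an integer $d\geq1$. The number of $a\leq Y$ with $\sigma(a)=2a-d$ is at most $Y^{1-c(2)^2/2+o(1)}$ as $Y\to\infty$.
\end{corollary}

Avidon's bound $c(2)\geq1$ gives the exponent $1/2$ here. This matches a theorem of Anavi, Pollack and Pomerance \cite{APP}, and we know of no smaller exponent valid for all $d$. Any improvement of Avidon's constant $1$ would thus give a power saving in that problem. The equality $c(2)=\sqrt2$ would imply, for instance, that there are only $Y^{o(1)}$ almost perfect numbers up to $Y$.\footnote{These are the solutions with $d=1$. The only known examples are the powers of $2$.}

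\section{Primitive \texorpdfstring{$\alpha$}{alpha}-abundant numbers}

A primitive number can exceed its threshold only by about the reciprocal of its largest prime factor. This observation goes back to Erd\H{o}s \cite{erdos34,erdos35}, and we record it together with a partial converse.

\begin{lemma}\label{lem:prim}
\leavevmode
\begin{enumerate}
\item If $n$ is primitive $\alpha$-abundant, then $\beta\leq f(n)<\beta+1/P^+(n)$.
\item If every prime power dividing $n$ is at most $y$ and $\beta\leq f(n)\leq\beta+1/(4y)$, then $n$ is primitive $\alpha$-abundant.
\end{enumerate}
\end{lemma}
\begin{proof}
An $\alpha$-abundant number $n$ is primitive exactly when $f(n/p)<\beta$ for every $p\mid n$. If $p^e\,\|\,n$, then
\[f(n)-f(n/p)=\log\left(1+\frac1{p+p^2+\cdots+p^e}\right),\]
which lies strictly between $1/(4p^e)$ and $1/p$. Both parts follow.
\end{proof}

By the first part, an integer $n$ is primitive only for $\beta$ in an interval of length $1/P^+(n)$. This explains the appearance of $S(x)$.

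\begin{proof}[Proof of Theorem \ref{thm:ae}, assuming Theorem \ref{thm:lower}]
Lemma \ref{lem:prim}(1) gives
\[\int_0^\infty\mathcal P_{e^\beta}(x)\,d\beta\leq S(x).\]
Hence $\sum_{j\geq1}\mathcal P_{e^\beta}(2^j)/(j^2S(2^j))$ is an integrable function of $\beta$, and so is finite almost everywhere. For almost every $\alpha$ we therefore have $\Pa(2^j)=o(j^2S(2^j))$. Since $\rho$ is nonincreasing, \eqref{eq:SEIP} gives $S(2x)\ll S(x)$. Passing from $x$ to the next power of $2$, we find that $\Pa(x)\leq S(x)(\log x)^2$ for large $x$. The lower bound is Theorem \ref{thm:lower}.
\end{proof}

The remaining proofs use standard estimates for smooth numbers. By a theorem of Hildebrand \cite{hildebrand}, for large $x$ we have
\begin{equation}\label{eq:hild}
\psi(Z,y)\asymp Z\rho\left(\frac{\log Z}{\log y}\right)\qquad\text{for }1\leq Z\leq x,\quad y\geq\exp\left((\log\log x)^2\right).
\end{equation}
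We also use the relations $\rho(t)=t^{-(1+o(1))t}$ as $t\to\infty$ and $\rho(t-1)\ll t^2\rho(t)$ for $t\geq1$ (see \cite[Chapter III.5]{tenenbaum}). The first of these and \eqref{eq:hild} give
\begin{equation}\label{eq:lambda}
\frac{\psi(x,e^{\lambda L})}x\asymp\rho\left(\frac{\log x}{\lambda L}\right)=\exp\left(-\left(\frac1{2\lambda}+o(1)\right)L\right),
\end{equation}
uniformly for $\lambda$ in any compact subset of $(0,\infty)$.

To construct primitive numbers we will need primes $p$ for which $f(p)=\log(1+1/p)$ lies in a prescribed short interval.

\begin{lemma}\label{lem:window}
Let $r>0$ be sufficiently small and suppose $r^{1.35}\leq\eta\leq r$. The primes with $r\leq f(p)\leq r+\eta$ all lie in $[1/(3r),1/r]$, and their number is
\[\gg\frac{\eta}{r^2\log(1/r)},\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
The function $g(t)=\log(1+1/t)$ is decreasing and satisfies $1/(t+1)<g(t)<1/t$ and $|g'(t)|\leq t^{-2}$. So the $t$ with $r\leq g(t)\leq r+\eta$ form a subinterval of $[1/(3r),1/r]$ of length at least $\eta/(9r^2)\geq r^{-0.65}/9$. Ingham \cite{ingham} proved that $\pi(t+t^\vartheta)-\pi(t)\sim t^\vartheta/\log t$ for each fixed $\vartheta\in(5/8,1)$. Applying this with $\vartheta=0.64$ to consecutive pieces of our interval gives the count.
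\end{proof}

\section{Lower bounds for \texorpdfstring{$\Pa(x)$}{P(x)}}

We build primitive numbers as products $n=mabq$. The factor $m$ is a fairly typical smooth number, and it accounts for almost all of the size of $n$. The factor $a$ brings $f(ma)$ close to $\beta$, the factor $b$ brings the product close to $x$, and the prime $q$ takes the product just past the threshold. We choose $a$ by successive approximation with primes from short intervals, as in Wolke's work \cite{wolke} on the values of $\sigma(n)/n$ (see also \cite{AFZ}). To lose only a power of $\log x$, we sum over many possible sizes for each of these primes.

Throughout this section $\alpha$ is fixed and $x$ is large in terms of $\alpha$. Let $y\in[2,x]$ maximize $\rho(\log x/\log y)/y$, and put $u=\log x/\log y$. By \eqref{eq:SEIP},
\begin{equation}\label{eq:ychoice}
\frac{x\rho(u)}y\gg\frac{S(x)}{\log x}.
\end{equation}
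It follows from \eqref{eq:Sivic} that both $\rho(u)$ and $1/y$ are at least $e^{-3L/2}$, and so $L/4\leq\log y\leq3L/2$ by \eqref{eq:lambda}. In particular $u^2=o(\log x)$, and hence $\rho(t-1)\leq\rho(t)\log x$ for all $t\leq u$. We set
\[X=x/y^{59},\qquad w=(\log x)^4,\qquad z=y^{4/5}.\]
Iterating the last inequality for $\rho$ and using \eqref{eq:hild}, we obtain
\begin{equation}\label{eq:shift}
\psi(X/d,y)\ll(\log x)^{1+\log d/\log y}\,\frac{\psi(X,y)}d\qquad\text{for all real }d\geq1.
\end{equation}

Next we fix the ranges for the primes of $a$. Let $U\geq4/\beta$ be a sufficiently large constant, let $J$ be the largest integer with $y^{(4/5)^{J+1}}\geq U$, and put
\[U_j=y^{(4/5)^{J+1-j}}\quad(0\leq j\leq J),\qquad I_j=\left[\tfrac16U_j^{15/16},\,2U_j\right]\quad(0\leq j<J).\]
Thus $U\leq U_0<U^{5/4}$, $U_{j+1}=U_j^{5/4}$, $U_J=z$ and $J\leq5\log\log x$. Since $U$ is large, the intervals $I_j$ are disjoint. Mertens' theorem also shows that $\sum_{p\in I_j}1/p\leq1$, and that $\sum f(p)\geq1/7$ over the primes between any two consecutive $I_j$, because $\log(75/64)>1/7$. Finally, we note that
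\begin{equation}\label{eq:prodU}
\prod_{j<J}2U_j\leq2^Jy^{16/5}=o(y^4).
\end{equation}

\subsection{The smooth factor}
Let $\omega_j(n)$ be the number of primes in $I_j$ dividing $n$, and put $W(n)=\prod_{j<J}(1+\omega_j(n))$. This quantity will control how often the same integer is constructed. We let $\mathcal M$ be the set of squarefree $m\in(X/y,X]$ that have all their prime factors in $(w,y]$ and satisfy $W(m)\leq(\log x)^{10}$.

\begin{lemma}\label{lem:M}
We have $\sum_{m\in\mathcal M}1/m\geq\rho(u)/\log x$.
\end{lemma}
\begin{proof}
Write each $y$-smooth $n\leq X$ as $n=sm$, where $m$ is the product of the primes $p>w$ with $p\,\|\,n$. Then $s$ belongs to the set $\mathcal B$ of integers in which no prime above $w$ appears to the first power. Let $\kappa=1/\log w$. Since $p^{2\kappa}<8$ for $p\leq w$,
\begin{equation}\label{eq:B}
\sum_{s\in\mathcal B}s^{2\kappa-1}\ll\prod_{p\leq w}\left(1-p^{2\kappa-1}\right)^{-1}\ll(\log w)^8.
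\end{equation}
We discard three kinds of integers $n$, each numbering $o(\psi(X,y))$.

First we discard the $n\leq X/\sqrt y$, which are negligible by \eqref{eq:shift}.

Next we discard those with $s>\sqrt y$. We have $(\log x)^{\log s/\log y}\leq s^\kappa$. So by \eqref{eq:shift} and \eqref{eq:B} their proportion is
\[\ll\log x\sum_{s\in\mathcal B,\ s>\sqrt y}s^{\kappa-1}\ll y^{-\kappa/2}(\log x)(\log w)^8=o(1).\]

Lastly we discard those with $W(n)>(\log x)^{10}$. The function $W(n)$ counts the divisors $d$ of $n$ that are products of at most one prime from each $I_j$. All such products are at most $y^4$ by \eqref{eq:prodU}, and their reciprocal sum is at most $2^J\leq(\log x)^4$. By \eqref{eq:shift}, the mean of $W(n)$ over $y$-smooth $n\leq X$ is therefore $O((\log x)^9)$, and these integers are negligible too.

At least $\psi(X,y)/2$ integers remain, and each has $m\in\mathcal M$. Summing their reciprocals gives
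\[\rho(u)\ll\frac{\psi(X,y)}{2X}\leq\sum_{s\in\mathcal B}\frac1s\sum_{m\in\mathcal M}\frac1m\ll(\log w)^8\sum_{m\in\mathcal M}\frac1m.\qedhere\]
\end{proof}

\subsection{Approaching the threshold}

\begin{lemma}\label{lem:A}
There is an absolute constant $C_1$ such that for each $m\in\mathcal M$ there is a set $\mathcal A_m$ of squarefree integers $a\leq y^4$, coprime to $m$, with the following properties.
\begin{enumerate}
\item Each $a$ has the form $a'p_0p_1\cdots p_{J-1}$ with $p_j\in I_j$, where $a'$ is bounded in terms of $\alpha$ and has no prime factor in any $I_j$.
\item Each $a$ satisfies $1/z\leq\beta-f(ma)\leq2/z$.
\item $\sum_{a\in\mathcal A_m}1/a\geq z^{-1}(\log x)^{-C_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer $m$ has at most $\log x$ prime factors, so $f(m)\leq(\log x)/w$. Hence $\beta-f(m)\geq\beta/2\geq2/U_0$. Consider the primes in the first $\lceil7\beta\rceil$ gaps between consecutive intervals $I_j$. They are bounded in terms of $\alpha$, so none divides $m$. Each has $f(p)<1/U_0$, and together they have $\sum f(p)\geq\beta$. Multiplying them together one at a time, we reach an integer $a'$ with
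\[1/U_0\leq\beta-f(ma')\leq2/U_0.\]
We fix this $a'$.

Put $T_0=U_0$ and $T_J=z$. For $0<j<J$ let $T_j$ be any power of $16$ in $[U_j^{15/16},U_j]$, for which there are $\gg\log U_j$ choices. In every case $T_j^{75/64}\leq T_{j+1}\leq T_j^{4/3}$. We now select $p_0,p_1,\ldots$ in turn so that
\[t_j\coloneqq\beta-f(ma'p_0\cdots p_{j-1})\in[1/T_j,\,2/T_j]\]
for each $j\leq J$. This holds for $j=0$. Given that it holds for some $j<J$, apply Lemma \ref{lem:window} with $r=t_j-2/T_{j+1}\in[1/(2T_j),2/T_j]$ and $\eta=1/T_{j+1}$. We obtain
\[\gg\frac{T_j^2}{T_{j+1}\log T_j}\geq\frac{T_j^{2/3}}{\log T_j}\]
primes $p_j\in[T_j/6,2T_j]\subseteq I_j$ for which $t_j-f(p_j)\in[1/T_{j+1},2/T_{j+1}]$.

If $2T_j\leq w$, none of these primes divides $m$. If $2T_j>w$, there are more than $2\log x$ of them, so at least half do not divide $m$. In both cases the admissible $p_j$ have reciprocal sum $\gg T_j/(T_{j+1}\log U_j)$.

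For a fixed sequence $(T_j)$, the integers $a$ obtained in this way thus have reciprocal sum at least
\[\frac1{a'}\prod_{j<J}\frac{\gamma\,T_j}{T_{j+1}\log U_j}=\frac{\gamma^JU_0}{a'z}\prod_{j<J}\frac1{\log U_j},\]
where $\gamma>0$ is absolute. Different sequences give different integers, since the intervals $[T/6,2T]$ are disjoint as $T$ runs over the powers of $16$. Summing over the sequences cancels each factor $\log U_j$ with $j>0$, at the cost of an absolute constant each time. As $J\leq5\log\log x$, and $a'$ and $U_0$ are bounded in terms of $\alpha$, this proves (3). Property (2) is the case $j=J$ above, and $a\leq y^4$ by \eqref{eq:prodU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Given $m\in\mathcal M$ and $a\in\mathcal A_m$, define $B$ by $B^{60}=x/(2zma)$. The ranges of $m$ and $a$ give $y^{9/10}\leq B\leq y$. Let $b$ be a product of $60$ distinct primes from $(B/2,B]$, none dividing $ma$. There are
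\[\gg\left(\frac B{\log x}\right)^{60}\gg\frac x{zma(\log x)^{60}}\]
choices for $b$. Each has $f(b)\leq120y^{-9/10}\leq1/(2z)$, and so $r=\beta-f(mab)$ lies in $[1/(2z),2/z]$.

Now apply Lemma \ref{lem:window} with this $r$ and $\eta=1/(4y)=z^{-5/4}/4$. After removing the prime factors of $mab$, we have $\gg z^2/(y\log x)$ primes $q\leq2z$ for which $n=mabq$ satisfies $\beta\leq f(n)\leq\beta+1/(4y)$. This $n$ is squarefree, $y$-smooth and at most $x$. By Lemma \ref{lem:prim}(2), it is primitive $\alpha$-abundant.

By Lemmas \ref{lem:M} and \ref{lem:A}, the number of quadruples $(m,a,b,q)$ is
\[\gg\frac{xz}{y(\log x)^{61}}\sum_{m\in\mathcal M}\frac1m\sum_{a\in\mathcal A_m}\frac1a\geq\frac{x\rho(u)}{y(\log x)^{C_1+62}}.\]

It remains to bound how many quadruples give the same $n$. There are $O((\log x)^{61})$ ways to select $b$ and $q$ from the prime factors of $n$, and this determines $ma$. There are $O_\alpha(1)$ possibilities for $a'$. The number of possibilities for $p_0,\ldots,p_{J-1}$ is at most $\prod_j\omega_j(ma)$, and for any valid factorization this product equals $W(m)\leq(\log x)^{10}$. Thus each $n$ arises $O_\alpha((\log x)^{71})$ times. With \eqref{eq:ychoice} we conclude that
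\[\Pa(x)\gg_\alpha\frac{x\rho(u)}{y(\log x)^{C_1+133}}\gg\frac{S(x)}{(\log x)^{C_1+134}},\]
and we may take $C=C_1+135$.
\end{proof}

\section{Exceptional thresholds}

The change of variable $\beta=\log\alpha$ preserves dimension, so we may work with sets of $\beta$.

\subsection{Upper bounds for the dimension}
By Lemma \ref{lem:prim}(1), an exceptional threshold must lie close to $f(n)$ for unusually many smooth $n$. Only a few short intervals can contain that many values.

\begin{lemma}\label{lem:dimupper}
For $0<c\leq\sqrt2$, the set of $\alpha$ with $c(\alpha)<c$ has dimension at most $c^2/2$.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be powers of $2$, with $x$ large and $e^{L/4}\leq y\leq x$. Put $M=xe^{-cL}/(4\log x)$ and $H_k=[2k/y,2(k+1)/y)$. Call $H_k$ \textit{crowded} for $(x,y)$ if at least $M$ of the $y$-smooth integers $n\leq x$ have $f(n)\in H_k\cup H_{k+1}$. There are at most $2\psi(x,y)/M$ crowded intervals.

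Suppose $c(\alpha)<c$. Then $\Pa(x)\geq xe^{-cL}$ for infinitely many powers $x$ of $2$. By \eqref{eq:lambda}, only $xe^{-(2+o(1))L}$ integers up to $x$ are $e^{L/4}$-smooth. So for each large such $x$ there is a $y$ as above for which at least $M$ primitive $\alpha$-abundant $n\leq x$ have $y/2<P^+(n)\leq y$. These satisfy $\beta\leq f(n)<\beta+2/y$. Hence $\beta$ lies in a crowded interval for infinitely many pairs $(x,y)$.

Fix $s>c^2/2$ and write $y=e^{\lambda L}$. The $s$th powers of the lengths of the intervals crowded for $(x,y)$ have sum
\begin{equation}\label{eq:cover}
\ll\frac{\psi(x,y)}x\,e^{(c-s\lambda)L}\log x.
\end{equation}
If $\lambda\geq(c+1)/s$, this is $O(e^{-L}\log x)$. Otherwise \eqref{eq:lambda} applies, and \eqref{eq:cover} is at most
\[\exp\left(\left(c-s\lambda-\frac1{2\lambda}+o(1)\right)L\right)\leq\exp\left(\left(c-\sqrt{2s}+o(1)\right)L\right).\]
Since $\sqrt{2s}>c$, the sum of \eqref{eq:cover} over all pairs $(x,y)$ converges. Each tail of this family of intervals covers the set in question, which therefore has $s$-dimensional Hausdorff measure zero.
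\end{proof}

\subsection{Lower bounds for the dimension}
In the other direction, a small integer $a$ for which $f(a)$ falls just short of $\beta$ has a large number of primitive multiples.

\begin{lemma}\label{lem:seed}
Fix $\alpha>1$, $\theta>0$ and $K\geq1$. Suppose that for arbitrarily large $Y$ there is a set $\mathcal A$ of positive integers $a\leq KY$ with
\[\frac1{KY}\leq\beta-f(a)\leq\frac KY\quad\text{for all }a\in\mathcal A,\qquad\sum_{a\in\mathcal A}\frac1a\geq Y^{-\theta}.\]
Then $c(\alpha)\leq\sqrt{2\theta}$.
\end{lemma}
\begin{proof}
Fix $0<\delta<1/10$, and put $y=Y^{1+2\delta}$ and $k=\lfloor\theta\log Y/\log\log Y\rfloor$. Let $m$ run over the products of $k$ distinct primes from $(Y^{1+\delta},y]$. By Mertens' theorem, these primes have reciprocal sum at least $\delta/2$, even after any $k$ of them are removed. Therefore
\[\sum_m\frac1m\geq\frac{(\delta/2)^k}{k!}=Y^{-\theta+o(1)}.\]
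The integers $m$ occupy $Y^{o(1)}$ dyadic intervals, and so do the members of $\mathcal A$. We can thus choose $X\geq Y^k$ and $A\geq1$ such that $(X/2,X]$ contains at least $XY^{-\theta+o(1)}$ of the $m$, and $(A/2,A]$ contains at least $AY^{-\theta+o(1)}$ members of $\mathcal A$.

Take $a$ and $m$ from these intervals. They are coprime, and $f(m)\leq kY^{-1-\delta}$. So $r=\beta-f(am)$ lies in $[1/(2KY),K/Y]$. Lemma \ref{lem:window} with $\eta=1/(4y)$ gives at least $Y^{1-2\delta+o(1)}$ primes $q\leq2KY$, not dividing $am$, with $\beta\leq f(amq)\leq\beta+1/(4y)$. Every prime power dividing $n=amq$ is at most $y$, so $n$ is primitive $\alpha$-abundant by Lemma \ref{lem:prim}(2).

The integer $n$ determines $m$, and leaves $O(\log Y)$ possibilities for $q$. Setting $x=2KYAX$, we get
\[\Pa(x)\geq xY^{-2\theta-2\delta+o(1)}.\]
Since $x\geq Y^k$, we have $L(x)\geq(\sqrt{2\theta}+o(1))\log Y$. Hence $c(\alpha)\leq(2\theta+2\delta)/\sqrt{2\theta}$, and we let $\delta\to0$.
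\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The case $c=\sqrt2$ follows from Theorem \ref{thm:ae}, so suppose that $\theta=c^2/2<1$. Applying Lemma \ref{lem:dimupper} with constants decreasing to $c$ shows that the dimension is at most $\theta$.

For the lower bound we construct a random threshold. The values of $f$ are dense in $(0,\infty)$, because $f(p)\to0$ and $\sum_pf(p)=\infty$. Fix $a_0$ with $\sigma(a_0)/a_0$ in the given interval. Let $P_1>a_0$ be large, put $P_{i+1}=P_i^{1+1/\theta}$, and note that the exponent here exceeds $2$. For each $i\geq1$ choose $p_i$ independently and uniformly from the $N_i\geq P_i/(2\log P_i)$ primes in $(P_i,2P_i]$. Let $\nu$ be the distribution of
\[\beta=f(a_0)+\sum_{i\geq1}f(p_i).\]
If $P_1$ is large enough, every resulting $\alpha=e^\beta$ lies in the given interval.

The integers $a_i=a_0p_1\cdots p_i$ satisfy
\begin{equation}\label{eq:ai}
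a_i\leq a_02^iP_{i+1}^\theta,\qquad\frac1{3P_{i+1}}\leq\beta-f(a_i)\leq\frac2{P_{i+1}}.
\end{equation}
So Lemma \ref{lem:seed} applies with $Y=P_{i+1}$, $\mathcal A=\{a_i\}$ and any exponent greater than $\theta$. It shows that $c(\alpha)\leq c$ for every choice of the primes.

We claim that $\nu(I)\leq\epsilon^{\theta+o(1)}$ for intervals $I$ of length $\epsilon\to0$. Suppose two sequences of primes first differ at index $i$, where they take the values $p$ and $p'$. By \eqref{eq:ai}, the corresponding values of $\beta$ differ by at least
\[\frac{|p-p'|}{5P_i^2}-\frac2{P_{i+1}}\geq\frac{|p-p'|}{6P_i^2}.\]
Choose $i$ with $1/(6P_i^2)\leq\epsilon<1/(6P_{i-1}^2)$. Then the condition $\beta\in I$ determines $p_1,\ldots,p_{i-1}$ and leaves at most $12\epsilon P_i^2$ possibilities for $p_i$. Since $N_1\cdots N_{i-1}=P_i^{\theta+o(1)}$, we have
\[\nu(I)\leq P_i^{-\theta+o(1)}\min(1,\epsilon P_i)\leq P_i^{o(1)}\epsilon^\theta.\]
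The claim follows because $P_i\leq\epsilon^{-(1+1/\theta)/2}$.

By the mass distribution principle \cite[Chapter 4]{falconer}, every set of dimension less than $\theta$ is $\nu$-null. Lemma \ref{lem:dimupper} shows that the set where $c(\alpha)<c$ is a countable union of such sets. Hence $c(\alpha)=c$ for $\nu$-almost every $\beta$. The set where this equality holds is not $\nu$-null, and so it has dimension at least $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Fix $0<\theta<c(2)^2/2$, so that $\theta<1$. Any solution $a\in(Y/2,Y]$ has
\[\log2-f(a)=-\log\left(1-\frac d{2a}\right)\asymp_d\frac1Y\]
for large $Y$. If there were at least $Y^{1-\theta}$ such solutions for arbitrarily large $Y$, then Lemma \ref{lem:seed} would give $c(2)\leq\sqrt{2\theta}$, a contradiction. Summing over dyadic intervals, there are $O(Y^{1-\theta})$ solutions up to $Y$. Now let $\theta$ tend to $c(2)^2/2$.
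\end{proof}

\end{document}
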